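\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\codim}{codim}
\let\le=\leqslant
\let\ge=\geqslant

\title{Sharp bounds for the almost nilpotency of\\ an associative algebra with\\ almost nilpotent invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let a semisimple Hopf algebra $H$ of dimension $n$ act on an associative algebra $A$. This covers all finite automorphism groups of order prime to the characteristic and all gradings by finite groups. Suppose that $A^H$ has an ideal $I$ of codimension $m$ with $I^d=0$. For soluble groups and for gradings, Makarenko found a nilpotent ideal of $A$ of bounded index and bounded codimension. We prove, for every $H$ and every $\delta>0$, that $A$ has a nilpotent ideal of codimension at most $(n+\delta)m$ whose index does not depend on $m$. For soluble groups and for gradings we obtain the optimal codimension $nm$. We also determine the optimal index: it is $2n-1$ for $d=1$ and $2nd-2$ for $d\ge2$, and it is attained in codimension $O(m^2)$. For $d\ge2$ the optimal index is in general incompatible with a codimension linear in~$m$.
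\end{abstract}

\section{Introduction}

The theorem of Bergman and Isaacs \cite{BI} says that an associative algebra $A$ is nilpotent whenever its fixed-point subalgebra $A^G$ is nilpotent, where $G$ is a finite automorphism group of order $n$ prime to the characteristic. Makarenko \cite{Ma} proved an ``almost nilpotent'' version for soluble $G$: if $A^G$ has an ideal $I$ of codimension $m$ with $I^d=0$, then $A$ has a nilpotent ideal of index bounded in terms of $n,d$ and of codimension bounded in terms of $n,d,m$. She deduced this from the same statement for algebras graded by an arbitrary finite group.

In this paper we find the true size of both bounds. We work with a module algebra over a semisimple Hopf algebra $H$. The case $H=FG$ gives actions of finite groups, soluble or not, of order prime to the characteristic. The case $H=(FG)^*$ gives $G$-gradings in any characteristic; there $A^H$ is the identity component, and $H$-stable means homogeneous.

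\begin{theorem}\label{th1}
Let $H$ be a semisimple Hopf algebra of dimension $n$ over a field $F$, and let $A$ be an associative $H$-module algebra of arbitrary dimension. Suppose that $A^H$ has an ideal $I$ of finite codimension $m$ with $I^d=0$.
\begin{enumerate}
\item[\rm(a)] For every $\delta>0$ the algebra $A$ has an $H$-stable nilpotent ideal of codimension at most $(n+\delta)m$ and of index bounded in terms of $n$, $d$ and $\delta$.
\item[\rm(b)] If $H=(FG)^*$, or if $H=FG$ with $G$ soluble, then $A$ has an $H$-stable nilpotent ideal of codimension at most $nm$ and of index bounded in terms of $n$ and $d$.
\end{enumerate}
\end{theorem}

The coefficient $n$ cannot be lowered. Indeed, the direct product of $m$ copies of the $H$-simple algebra $H^*$ has dimension $nm$, has $m$-dimensional invariants, and has no nonzero nilpotent $H$-stable ideal. Semisimplicity is needed even for $m=0$, by a result of Bahturin and Linchenko \cite{BL}.

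The next theorem reduces Theorem~\ref{th1} to finite-dimensional algebras and gives the best possible index. Put
$$\nu(n,1)=2n-1,\qquad \nu(n,d)=2nd-2\quad(d\ge2).$$

\begin{theorem}\label{th2}
Under the hypotheses of Theorem~\ref{th1}, the algebra $A$ has an $H$-stable ideal $J$ such that $J^{\nu(n,d)}=0$ and $\dim A/J\le cm^2$, where $c$ depends only on $n$ and $d$.
\end{theorem}

One would like a single ideal having both the optimal index and a linear codimension. For $d\ge2$ such an ideal need not exist.

\begin{theorem}\label{th3}
Let $n\ge2$. Over any field there are algebras graded by the cyclic group of order $n$ that satisfy the hypotheses of Theorem~\ref{th1} and have the following properties.
\begin{enumerate}
\item[\rm(a)] For each $d\ge1$ there is one in which $J^{\nu(n,d)-1}\ne0$ for every ideal $J$ of finite codimension.
\item[\rm(b)] For each $d\ge2$ there are ones with arbitrarily large $m$ in which every ideal $J$ with $J^{\nu(n,d)}=0$ has codimension at least $c'm^{1+1/(2nd-1)}$. Here $c'>0$ depends only on $n$ and $d$.
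\end{enumerate}
\end{theorem}

If $F$ contains a primitive $n$-th root of unity, these gradings are actions of a cyclic group. Thus, for $n\ge2$, the optimal codimension in both theorems of \cite{Ma} is $nm$, and the optimal index is $\nu(n,d)$. We have not decided whether the index $2nd-1$ is always compatible with a linear codimension, or whether $\delta$ can be omitted for every $H$.

The proof of Theorem~\ref{th2} uses levels and representatives, as in the method of generalized centralizers of Khukhro \cite{Kh} that was applied in \cite{Ma}. We combine them with a lexicographically extremal choice of a nonzero product. Fixing about $m$ representatives, each of which imposes about $m$ conditions, costs a quadratic codimension. For Theorem~\ref{th1} we fix instead a bounded number of elements of maximal rank, using an idea of Flanders \cite{Fl}. The resulting constant is then lowered by an inequality for noncommutative rank.

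Section~2 contains notation and auxiliary lemmas. Theorem~\ref{th2} is proved in \S\,3, Theorem~\ref{th1} in \S\,4, and Theorem~\ref{th3} in \S\,5. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$.

\section{Preliminaries}

Algebras need not have a unit, and $A^{\#}$ is $A$ with a unit adjoined. Ideals are two-sided unless stated otherwise. A product of subspaces is the span of the products of their elements, and an empty product is $F\subseteq A^{\#}$.

We use the following standard facts about a semisimple Hopf algebra $H$; see \cite{Mo}. The antipode $S$ is bijective. There is $t\in H$ with $ht=th=\varepsilon(h)t$ for all $h$ and $\varepsilon(t)=1$, and $tX=X^H$ for every module $X$. For a finite-dimensional module $U$, the module $U\otimes H$ is free, and the evaluation $U^*\otimes U\to F$ is $H$-linear. For $a\in A^{\#}$, $x\in A$, $b\in A^H$ and $h\in H$ we have
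\begin{equation}\label{e1}
h(xb)=(hx)b,\qquad h(bx)=b(hx),\qquad t\bigl(a(hx)\bigr)=t\bigl((S^{-1}(h)a)x\bigr).
\end{equation}
If $J$ is an $H$-stable ideal, then $(A/J)^H$ is the image of $A^H$. Any ideal $J$ contains the $H$-stable ideal $\{a\mid Ha\subseteq J\}$, whose codimension is at most $n\codim J$.

We first need a multilinear Bergman--Isaacs lemma. For gradings it is the pigeonhole argument of \cite[Lemma 1.1]{BI}. The Hopf version is discussed in \cite{BL,Sk}; we give a full proof of the form that we use. It rests on choosing a subspace of least expansion, a device familiar from Harder--Narasimhan filtrations and from \cite{Pe}.

\medskip
{\bf Definition.} A {\it system} $\mathcal E$ is a finite-dimensional space $E\ne0$ together with linear maps $\varphi_s\colon E\to M_s$, $1\le s\le d$, into finite-dimensional $H$-modules. For subspaces $Y\subseteq E$ put
$$\|Y\|=\sum_{s=1}^d\dim H\varphi_s(Y),\qquad \gamma(\mathcal E)=\min_{Y\ne0}\frac{\|Y\|}{\dim Y}.$$
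Clearly $\gamma(\mathcal E)\le nd$. For a finite-dimensional module $U\ne0$, the system $U\otimes\mathcal E$ consists of the maps $1\otimes\varphi_s\colon U\otimes E\to U\otimes M_s$.

\begin{lemma}\label{l-exp}
We have $\gamma(U\otimes\mathcal E)\ge\gamma(\mathcal E)$.
\end{lemma}

\begin{proof}
A morphism of systems is a linear map $\pi\colon E\to E'$ together with $H$-linear maps $\pi_s\colon M_s\to M'_s$ such that $\varphi'_s\pi=\pi_s\varphi_s$. The map $\pi_s$ sends $H\varphi_s(Y)$ onto $H\varphi'_s(\pi Y)$ and kills $H\varphi_s(Y\cap\ker\pi)$. Hence
\begin{equation}\label{e2}
\|Y\|\ge\|Y\cap\ker\pi\|+\|\pi Y\|.
\end{equation}
Applied to projections, this shows that a direct sum of copies of a system has the same $\gamma$ as the system itself. Put $c=\gamma(H\otimes\mathcal E)$. Since $U$ embeds in a free module, $\gamma(U\otimes\mathcal E)\ge c$. Since $H^*\otimes H$ is free, $\gamma(H^*\otimes H\otimes\mathcal E)=c$.

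Choose $0\ne Y\subseteq H\otimes E$ with $\|Y\|=c\dim Y$, and let $Y'=H^*\otimes Y$. Then $\|Y'\|\le n\|Y\|=c\dim Y'$. Evaluation gives a morphism $\pi\colon H^*\otimes H\otimes\mathcal E\to\mathcal E$ with $\pi Y'\ne0$. By (\ref{e2}),
$$\|\pi Y'\|\le c\dim Y'-c\dim(Y'\cap\ker\pi)=c\dim\pi Y'.$$
Thus $\gamma(\mathcal E)\le c$.
\end{proof}

On a tensor product of $N$ modules, let $t_{ij}$, $0\le i<j\le N$, denote the action of $t$ on the tensor product of the factors $i+1,\dots,j$. The operator $t_{i_0i_1}t_{i_1i_2}\cdots t_{i_{s-1}i_s}$ is called a {\it chain} of length $s$ starting at $i_0$. Its factors commute.

\begin{lemma}\label{l-bi}
Let $d\ge1$, $N\ge nd$, and let $X_1,\dots,X_N$ be finite-dimensional $H$-modules.
\begin{enumerate}
\item[\rm(a)] The images of the chains of length $d$ span $X_1\otimes\dots\otimes X_N$.
\item[\rm(b)] If the $X_i$ are submodules of $A$ and $X_{ij}=X_{i+1}\cdots X_j$, then
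$$X_{0N}=\sum_{0\le i_0<\dots<i_d\le N}X_{0i_0}\,X_{i_0i_1}^H\cdots X_{i_{d-1}i_d}^H\,X_{i_dN}.$$
\item[\rm(c)] If $R$ is an $H$-stable subalgebra with $(R^H)^d=0$, then $R^{nd}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) implies (b), and (b) implies (c). Suppose that (a) fails. The duals $U_i=X_i^*$ are, by transposition, modules over the semisimple Hopf algebra $H^{\rm op}$, over which we now work. Write $U_{ji}=U_{j+1}\otimes\dots\otimes U_i$. Some nonzero $w\in U_{0N}$ is killed by all chains of length $d$.

Let $E_j\subseteq U_{jN}$ be the span of all contractions of $w$ in the first $j$ factors. Then $E_j\ne0$, $E_N=F$, and $E_j\subseteq U_{ji}\otimes E_i$ for $i\ge j$. Let $E_j^s$ consist of the elements of $E_j$ killed by all chains of length $s$ starting at $j$, with $E_j^0=0$. Then
\begin{equation}\label{e3}
0=E_j^0\subseteq\dots\subseteq E_j^d=E_j,\qquad t_{ji}E_j^s\subseteq U_{ji}\otimes E_i^{s-1}\quad(i>j,\ s\ge1).
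\end{equation}
Let $\mathcal E_j$ be the system of natural maps
$$\varphi_s\colon E_j\longrightarrow\bigoplus_{i=j}^NU_{ji}\otimes(E_i/E_i^{s-1}),$$
where the spaces $E_i/E_i^{s-1}$ carry the trivial action. We have $\gamma(\mathcal E_N)=1$.

Let $j<N$ and $Y\subseteq E_j$. The inclusion $E_j\subseteq U_{j+1}\otimes E_{j+1}$, together with the projections that omit the summand $i=j$, is a morphism $\mathcal E_j\to U_{j+1}\otimes\mathcal E_{j+1}$. For $y\in Y\cap E_j^s$ the element $t\varphi_s(y)$ is, by (\ref{e3}), the class of $y$ in the omitted summand. So the kernel of the $s$-th projection meets the submodule generated by $\varphi_s(Y)$ in dimension at least $\dim(Y\cap E_j^s)-\dim(Y\cap E_j^{s-1})$. These numbers add up to $\dim Y$. By Lemma~\ref{l-exp},
$$\gamma(\mathcal E_j)\ge1+\gamma(U_{j+1}\otimes\mathcal E_{j+1})\ge1+\gamma(\mathcal E_{j+1}).$$
Hence $\gamma(\mathcal E_0)\ge N+1>nd$, a contradiction.
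\end{proof}

{\bf Field Convention.} In proving Theorems \ref{th1} and \ref{th2} we assume that $F$ is infinite. To justify this, let $\xi$ be an indeterminate and let $J$ be a stable ideal of $A\otimes F(\xi)$ of codimension $r$ with $J^k=0$. The constant terms of the elements of $J\cap A[\xi]$ form a stable ideal $J_0$ of $A$ with $J_0^k=0$. Any $r+1$ elements of $A$ satisfy a linear relation modulo $J$ with coprime polynomial coefficients. Setting $\xi=0$ shows that $\codim J_0\le r$.

\medskip
The next lemma is well known and goes back to \cite{Fl}.

\begin{lemma}\label{l-fl}
Let $\alpha\colon P\times Q\to E$ be bilinear, with $\dim E<\infty$. There is $q_0\in Q$ such that $\alpha(p,q_0)=0$ implies $\alpha(p,Q)\subseteq\alpha(P,q_0)$.
\end{lemma}

\begin{proof}
Choose $q_0$ so that $\alpha(\cdot,q_0)$ has maximal rank, and let the vectors $\alpha(p_i,q_0)$ form a basis of its image. Suppose that $\alpha(p,q_0)=0$ and that $\alpha(p,q)$ is not in this image. Then the vectors $\alpha(p_i,q_0+\lambda q)$ together with $\alpha(p,q_0+\lambda q)=\lambda\alpha(p,q)$ are independent for all but finitely many $\lambda\in F$. This contradicts maximality.
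\end{proof}

\begin{lemma}\label{l-ideal}
If $C\subseteq A$ is a subspace of codimension $r$ with $C^k=0$, then $A$ has an $H$-stable ideal $J$ of codimension at most $9nr$ with $J^k=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-fl} to the multiplication $C\times A^{\#}\to A/C$, obtaining $a_0\in A^{\#}$. The subspace $C_1=\{x\in C\mid xa_0,\ a_0x\in C\}$ has codimension at most $3r$, and $C_1A^{\#}\subseteq C+Ca_0$. Hence $C_1A^{\#}C_1\subseteq C^2$. In the same way we find $C_2\subseteq C_1$ of codimension at most $9r$ with $C_2A^{\#}C_2\subseteq C_1^2$.

Consider a product $x_1a_1x_2\cdots a_{k-1}x_k$ with $x_i\in C_2$ and $a_i\in A^{\#}$. The second inclusion removes the $a_i$ with odd $i$, and then the first removes those with even $i$. So the product lies in $C^k=0$. Take the largest $H$-stable ideal in $A^{\#}C_2A^{\#}$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Put $k=\nu(n,d)$ and define $\theta\colon A\to A^H/I$ by $\theta(a)=ta+I$. For an $H$-submodule $X$ we have $\theta(X)=\theta(X^H)$. By Lemma~\ref{l-ideal} it suffices to find a subspace of codimension $O(m^2)$ whose $k$-th power is zero. All implied constants in this section are $(n,d)$-bounded.

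\medskip
{\bf Definition.} A {\it word} in an $H$-submodule $C\subseteq A$ is a sequence $w=(X_1,\dots,X_s)$ of cyclic submodules of $C$. Its {\it value} is $X_1\cdots X_s$. An index $i$ is {\it null} in $w$ if $\theta(X_i\cdots X_j)=0$ for all $j$ with $i\le j\le s$. The {\it weight} of $w$ is the sum of $2^i$ over its null indices. For a word of length $s<k$ put
$$Z(w)=\{x\in A\mid \theta\bigl((Hx)X_1\cdots X_j\bigr)=0\ \text{ for }0\le j\le s\}.$$
Since $\dim X_i\le n$, this is a submodule of codimension at most $r=kn^km$.

\medskip
{\bf Definition.} A submodule $C$ is {\it rigid} if $\theta(D^s)=\theta(C^s)$ for $1\le s\le k$ and all submodules $D\subseteq C$ with $\dim C/D\le r$.

If $C$ is not rigid, passing to a suitable $D$ lowers the integer $\sum_{s=1}^k\dim\theta(C^s)\le km$. So every submodule contains a rigid one of codimension at most $kmr$ in it.

\medskip
{\bf Construction of centralizers and representatives.} Let $C_0$ be a rigid submodule of codimension at most $kmr$ in $\ker\theta$. Suppose that $C_l$ has been constructed. For $1\le s<k$ and $\sigma\subseteq\{1,\dots,s\}$, consider all words of length $s$ in $C_l$ in which every index from $\sigma$ is null. The images of their values under $\theta$ span a subspace of $A^H/I$. Fix at most $m$ of these words whose images span the same subspace. The words fixed for all $s$ and $\sigma$ are the {\it representatives of level $l$}. Let $C_{l+1}$ be a rigid submodule of codimension at most $kmr$ in
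$$C_l\cap\bigcap_wZ(w),$$
where $w$ runs over the representatives of level $l$. There are at most $k2^km$ of them. We stop at $L=2^k$, so that $\codim C_L=O(m^2)$.

\medskip
{\bf Choice of an extremal word.} We shall prove that $C_L^k=0$. Suppose not. For $0\le l\le L$, take the largest weight of a word of length $k$ in $C_l$ with nonzero value. These $L+1$ numbers do not increase with $l$, and there are only $2^k$ possible weights. So they coincide for two consecutive levels $l$ and $l+1$. Put $C=C_{l+1}$ and fix a word $(X_1,\dots,X_k)$ in $C$ with nonzero value and this weight.

Let $\sigma$ be its set of null indices and $T=\{1,\dots,k\}\setminus\sigma$. Note that $k\in\sigma$, since $\theta(C)=0$. Write $X_{ji}=X_{j+1}\cdots X_i$. Maximality of the weight gives the following property.
\begin{enumerate}
\item[$(*)$] Let $i\in T$. A word of length $k$ in $C_l$ has value $0$ if $i$ and all elements of $\sigma$ greater than $i$ are null in it.
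\end{enumerate}

\begin{lemma}\label{l-rep}
Let $0\le j<i\le k$ and $b\in X_{ji}^H$. Suppose that either $i\in T$, or $i=k$ and $j\in T$. Then there is $b'\in A^H$ such that $b-b'\in I$ and $C^jb'X_{ik}=0$. In the first case we can take $b'\in C^{i-j}$.
\end{lemma}

\begin{proof}
Let $i\in T$ and put $D=C\cap Z(X_{i+1},\dots,X_k)$. Since $C$ is rigid, $\theta(b)\in\theta(C^{i-j})=\theta(D^{i-j})$. So there is $b'\in(D^{i-j})^H$ with $b-b'\in I$. The space $C^jD^{i-j}X_{ik}$ is a sum of values of words in $C$ whose $i$-th term lies in $D$ and whose later terms are $X_{i+1},\dots,X_k$. In these words the index $i$ is null, as are all greater elements of $\sigma$. Their values are zero by $(*)$.

Now let $i=k$ and $j\in T$. Then $(X_{j+1},\dots,X_k)$ is a word in $C_l$. Hence $b$ is congruent modulo $I$ to a sum $b'$ of invariant elements of the values of certain representatives $w$ of level $l$. Each such $w$ has length $k-j$, and every null index of $(X_{j+1},\dots,X_k)$ is null in $w$. Put any word of length $j$ in $C$ in front of $w$. In the resulting word the index $j$ is null, because $C\subseteq Z(w)$. By $(*)$ we obtain $C^jb'=0$.
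\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We bound $|\sigma|$ and $|T|$ separately. Cut the product $X_1\cdots X_k$ immediately before each null index. Apart from an initial segment, this gives $|\sigma|$ blocks. The invariants of any product of consecutive blocks lie in $I$. Since $I^d=0$ and $X_{0k}\ne0$, Lemma~\ref{l-bi}(b) gives
\begin{equation}\label{e4}
|\sigma|\le nd-1.
\end{equation}

Next, let $j_0<\dots<j_d$ be such that each pair $(j_{s-1},j_s)$ satisfies the hypothesis of Lemma~\ref{l-rep}. We claim that
\begin{equation}\label{e5}
X_{0j_0}\,X_{j_0j_1}^H\cdots X_{j_{d-1}j_d}^H\,X_{j_dk}=0.
\end{equation}
Take $b_s\in X_{j_{s-1}j_s}^H$, choose $b'_s$ by the lemma, and put $c_s=b_s-b'_s\in I$. Since $c_1\cdots c_d=0$,
$$b_1\cdots b_d=\sum_{s=1}^dc_1\cdots c_{s-1}\,b'_s\,b_{s+1}\cdots b_d.$$
The second case of the lemma can occur only for the last pair. Therefore $X_{0j_0}c_1\cdots c_{s-1}\subseteq C^{j_{s-1}}$. Also $b_{s+1}\cdots b_dX_{j_dk}\subseteq X_{j_sk}$. So each summand contributes zero, which proves (\ref{e5}).

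Let $d=1$. The points of $\{0\}\cup T$ cut an initial segment of $X_1\cdots X_k$ into $|T|$ blocks. By Lemma~\ref{l-bi}(b) and (\ref{e5}), we have $|T|\le n-1$. With (\ref{e4}) this gives $k\le2n-2$, a contradiction.

Let $d\ge2$. The points of $\{0\}\cup T\cup\{k\}$ cut the product into $|T|+1$ blocks. Equation (\ref{e5}) applies to any $j_0<\dots<j_d$ among these points: if $j_d=k$, then $j_{d-1}>j_0\ge0$, so that $j_{d-1}\in T$. Hence $|T|+1\le nd-1$. With (\ref{e4}) this gives $k\le2nd-3$, again a contradiction.
\end{proof}

\section{Proof of the main result}

In this section we prove Theorem~\ref{th1}. By (\ref{e1}), the right ideal $IA^{\#}$ is $H$-stable and its invariants lie in $I$. Lemma~\ref{l-bi}(c) therefore gives $(A^{\#}IA^{\#})^{nd}=0$. The sum of $A^{\#}IA^{\#}$ and the ideal of Theorem~\ref{th2} is $H$-stable and nilpotent of index at most $3nd$. After factoring it out, we may assume throughout this section that
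$$\dim A<\infty,\qquad\dim A^H\le m.$$
We first obtain some linear bound and then improve its coefficient. The letter $\mu$ denotes multiplication on any tensor power of $A$.

\medskip
{\bf Definition.} A {\it constraint} on $V_1\otimes\dots\otimes V_q$ is a linear map $1\otimes\phi\otimes1$, where $\phi$ is a linear form on $V_{i+1}\otimes\dots\otimes V_j$ for some $i<j$. The common kernel of a set $\Sigma$ of constraints is denoted by $Y(\Sigma)$. The algebra $A$ is {\it $(q,r)$-thin} if $\mu Y(\Sigma)=0$ for some set $\Sigma$ of at most $r$ constraints on $A^{\otimes q}$.

In particular, a $(1,r)$-thin algebra has dimension at most $r$.

\begin{lemma}\label{l-thin}
The algebra $A$ is $(n,n^{n+2}m)$-thin.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-bi}(a) with $d=1$ to $n$ copies of the regular module. We get $1=\sum_{i<j}t_{ij}c_{ij}$ in the algebra $H^{\otimes n}$, for some $c_{ij}\in H^{\otimes n}$. For each pair $i<j$, impose on the factors $i+1,\dots,j$ of $A^{\otimes n}$ the forms
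$$z\mapsto\lambda\bigl(t\,\mu(cz)\bigr),$$
where $c$ runs over a basis of $H^{\otimes(j-i)}$ and $\lambda$ over a basis of $(A^H)^*$. This gives at most $n^{n+2}m$ constraints. If $y$ lies in their common kernel, then $\mu(t_{ij}hy)=0$ for every pure tensor $h\in H^{\otimes n}$. Hence $\mu(y)=\sum\mu(t_{ij}c_{ij}y)=0$.
\end{proof}

\begin{lemma}\label{l-spec}
Let $\Sigma$ be a finite set of constraints on $A^{\otimes q}\otimes Q$, none of which involves the last factor alone. Let $\Sigma_0$ consist of those not involving $Q$, regarded as constraints on $A^{\otimes q}$. Then there are $x_0\in Q$ and a set $\Sigma'$ of at most $|\Sigma|$ constraints on $A^{\otimes q}$ such that
$$Y(\Sigma')\otimes Q\subseteq Y(\Sigma)+Y(\Sigma_0)\otimes x_0.$$
The symmetric statement holds for $Q\otimes A^{\otimes q}$.
\end{lemma}

\begin{proof}
The constraints involving $Q$ together define a bilinear map $\alpha$ from $Y(\Sigma_0)\times Q$ to a finite-dimensional space. Choose $x_0$ by Lemma~\ref{l-fl}. Let $\Sigma'$ consist of $\Sigma_0$ and of the remaining constraints with $x_0$ substituted for the last argument. If $y\in Y(\Sigma')$ and $x\in Q$, then $\alpha(y,x_0)=0$. Hence $\alpha(y,x)=\alpha(y',x_0)$ for some $y'\in Y(\Sigma_0)$, that is, $y\otimes x-y'\otimes x_0\in Y(\Sigma)$.
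\end{proof}

The next lemma is the main step. It does not involve the action of $H$.

\begin{lemma}\label{l-step}
If a finite-dimensional algebra $A$ is $(q+1,r)$-thin, where $q\ge1$, then it has an ideal $J$ such that $J^3=0$ and $A/J$ is $(q,8r)$-thin.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the given set of constraints. Let $C\subseteq A$ be the common kernel of all its forms that involve a single factor, so that $\codim C\le r$. Restrict $\Sigma$ to $A^{\otimes q}\otimes C$, where the constraints on the last factor alone vanish and can be omitted. Lemma~\ref{l-spec} gives $x_0\in C$ and a set $\Sigma_1$ of at most $r$ constraints on $A^{\otimes q}$ such that $M_1=\mu Y(\Sigma_1)$ satisfies $M_1C\subseteq Ax_0$.

Now substitute the same $x_0$ for the first argument in $\Sigma$. This gives a set $\Sigma_2$ of at most $r$ constraints on $A^{\otimes q}$ with $x_0\otimes Y(\Sigma_2)\subseteq Y(\Sigma)$. So $M_2=\mu Y(\Sigma_2)$ satisfies $x_0M_2=0$. Consequently
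\begin{equation}\label{e6}
M_1CM_2=0.
\end{equation}

We next insert $A^{\#}$ between these factors. On $A^{\otimes q}\otimes A^{\#}$ take the constraints $\Sigma_1$. For each of their forms $\phi(\dots,y_q)$ that involves the $q$-th factor, add the form $\phi(\dots,y_qa)$, where $a$ is the last argument. Multiplication of the last two factors maps the common kernel into $Y(\Sigma_1)$. By Lemma~\ref{l-spec} and its symmetric version, there are $a_0,b_0\in A^{\#}$ and sets $\Sigma'_1,\Sigma'_2$, each of at most $2r$ constraints on $A^{\otimes q}$, such that the spaces $M'_i=\mu Y(\Sigma'_i)$ satisfy
$$M'_1A^{\#}\subseteq M_1+M_1a_0,\qquad A^{\#}M'_2\subseteq M_2+b_0M_2.$$
The subspace $C'=\{x\mid x,\ a_0x,\ xb_0,\ a_0xb_0\in C\}$ has codimension at most $4r$. By (\ref{e6}),
$$M'_1A^{\#}C'A^{\#}M'_2=0.$$

Let $\Sigma'$ consist of $\Sigma'_1$, $\Sigma'_2$ and at most $4r$ constraints expressing that $\mu(y)\in C'$. Then $M=\mu Y(\Sigma')$ lies in $M'_1\cap C'\cap M'_2$. So $J=A^{\#}MA^{\#}$ satisfies $J^3=0$. Pulling $\Sigma'$ back along a linear section $A/J\to A$ shows that $A/J$ is $(q,8r)$-thin.
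\end{proof}

Lemma~\ref{l-thin} and $n-1$ applications of Lemma~\ref{l-step} give an ideal of index at most $3^{n-1}$ and codimension at most $8^{n-1}n^{n+2}m$. It contains an $H$-stable ideal $J$ with
\begin{equation}\label{e7}
J^{3^{n-1}}=0,\qquad\dim A/J\le8^{n-1}n^{n+3}m.
\end{equation}

To lower the coefficient we use the following theorem on noncommutative rank; see \cite{FR} and the main theorem of \cite{IQS}. Let $\mathcal L$ be a space of bilinear forms on $P\times P'$, where $P$ and $P'$ are finite-dimensional spaces over an infinite field. Let $\rho(\mathcal L)$ be the minimum of $\codim P_0+\codim P'_0$ over the pairs of subspaces with $\mathcal L(P_0,P'_0)=0$. Then
\begin{equation}\label{e8}
\rho(\mathcal L)=\max\{N^{-1}\operatorname{rank}B\mid N\ge1,\ B\in\mathcal L\otimes M_N(F)\}.
\end{equation}
(The cited statement is for square matrices; the general case follows by adding zero rows or columns.)

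\begin{lemma}\label{l-rank}
Let $f\colon P\times Q\times P'\to V$ be a trilinear map of finite-dimensional spaces. Suppose that
$$f(p,q,p')=f_1(\alpha(p,q),p')=f_2(p,\beta(q,p')),$$
where all four maps on the right are bilinear, and $\alpha$ and $\beta$ take values in spaces of dimensions $e$ and $e'$. Then there are subspaces $P_0\subseteq P$ and $P'_0\subseteq P'$ with
$$f(P_0,Q,P'_0)=0,\qquad\codim P_0+\codim P'_0\le\sqrt{ee'}.$$
\end{lemma}

\begin{proof}
Put $\rho(f)=\rho(\mathcal L)$, where $\mathcal L$ is spanned by the forms $\lambda f(\cdot,q,\cdot)$ with $\lambda\in V^*$ and $q\in Q$. Choose $q_0$ for $\alpha$ by Lemma~\ref{l-fl}. If $\alpha(p,q_0)=0$ and $\beta(q_0,p')=0$, then $f(p,Q,p')\subseteq f(P,q_0,p')=0$. Thus $\rho(f)\le e+e'$.

Taking Kronecker products of matrices in (\ref{e8}) shows that $\rho(f\otimes g)\ge\rho(f)\rho(g)$ for any trilinear $g$. Let $f^\circ(p',q,p)=f(p,q,p')$. This map has the same $\rho$ as $f$, with the roles of $e$ and $e'$ interchanged. Applying the first paragraph to $(f\otimes f^\circ)^{\otimes s}$, we get $\rho(f)^{2s}\le2(ee')^s$. Now let $s\to\infty$.
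\end{proof}

\begin{lemma}\label{l-root}
The algebra $A$ has an $H$-stable ideal $J$ with $J^{2n}=0$ and $\dim A/J\le\sqrt{nm\dim A}$.
\end{lemma}

\begin{proof}
Consider $f(x,a,x')=x\cdot t(ax')$ on $A\times A^{\#}\times A$. It factors through $\beta(a,x')=t(ax')\in A^H$. It also factors through $\alpha(x,a)=\sum x(t_{(1)}a)\otimes t_{(2)}\in A\otimes H$. By Lemma~\ref{l-rank} there are subspaces $P_0,P'_0$ with $P_0\cdot t(A^{\#}P'_0)=0$ whose codimensions add up to at most $\sqrt{nm\dim A}$. By (\ref{e1}), the equality persists if we replace them by the $H$-stable left ideals that they generate.

Then $R=P_0\cap P'_0$ is an $H$-stable left ideal with $(R^H)^2\subseteq R\cdot tR=0$. Lemma~\ref{l-bi}(c) gives $R^{2n}=0$. Take $J=RA^{\#}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
(a) After factoring out the ideal in (\ref{e7}), we have $\dim A\le\kappa nm$ with $\kappa=8^{n-1}n^{n+2}$. Applying Lemma~\ref{l-root} to $s$ successive quotients, we obtain an $H$-stable ideal of index at most $(2n)^s$ and codimension at most $\kappa^{1/2^s}nm$. Choose $s$, depending only on $n$ and $\delta$, so that $\kappa^{1/2^s}n\le n+\delta$. The preimage of this ideal in the original algebra has index at most $3^n(2n)^snd$.

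(b) First let $A=\bigoplus_{g\in G}A_g$ be graded, with $\dim A_1\le m$. For $g\ne1$, apply Lemma~\ref{l-rank} to the multiplication on $A_g\times A_{g^{-1}}\times A_g$. Both partial products lie in $A_1$. Intersecting the two resulting subspaces, we obtain $C_g\subseteq A_g$ with
$$\dim A_g/C_g\le m,\qquad C_gA_{g^{-1}}C_g=0.$$
The homogeneous ideal $J$ generated by the $C_g$ has codimension at most $nm$.

Consider a product $x_1a_1x_2\cdots a_{k-1}x_k$ with $k=n(n-1)+1$, where each $x_i$ lies in some $C_g$ and the $a_i\in A^{\#}$ are homogeneous. Attach to $i$ the degree of $x_i$ and the degree of the part of the product preceding $x_i$. Two indices $i<j$ receive the same pair. Then $x_i,x_j\in C_g$ for one $g$, and the part strictly between them has degree $g^{-1}$. So the product vanishes, and $J^k=0$.

Now let a soluble group $G$ act on an algebra $A$ satisfying the hypotheses of the theorem. We use induction on $n$, the case $n=1$ being trivial. If $n$ is prime, adjoin a primitive $n$-th root of unity $\omega$. The eigenspaces of a generator grade $A\otimes F(\omega)$, so this algebra has an ideal of the required kind. The sum of its fewer than $n$ Galois conjugates still has $(n,d)$-bounded index, and it descends to $A$.

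If $n$ is composite, choose a normal subgroup $1<G_0<G$. By induction applied to $G/G_0$, the algebra $A^{G_0}$ has a nilpotent ideal of $(n,d)$-bounded index and codimension at most $|G/G_0|m$. By induction applied to $G_0$, the algebra $A$ has a nilpotent ideal of $(n,d)$-bounded index and codimension at most $nm$. The sum of its $G$-conjugates is the required ideal.
\end{proof}

\section{Proof of Theorem \ref{th3}}

{\bf Construction of the algebras.} Let $\Omega_0,\dots,\Omega_k$ be disjoint nonempty sets. Let $A_{ij}$ be spanned by the matrix units $e_{uv}$ with $u\in\Omega_i$ and $v\in\Omega_j$, and put $A=\bigoplus_{i<j}A_{ij}$.

Partition $\{0,\dots,k\}$ into classes and give each class a colour in $\mathbb Z/n\mathbb Z$. We require that each colour is used for at most $d$ classes, and that classes of one colour lie in pairwise disjoint intervals. If $c_i$ is the colour of $i$, give $A_{ij}$ the degree $c_j-c_i$. This is a grading.

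Let $I$ be the sum of the $A_{ij}$ for which $i$ and $j$ have the same colour but lie in different classes. Our two requirements imply that $I$ is an ideal of the identity component and that $I^d=0$. Its codimension is $m=\sum|\Omega_i||\Omega_j|$, where the sum is over the pairs $i<j$ lying in one class.

\begin{lemma}\label{l-path}
Let $J\subseteq A$ be a subspace of finite codimension such that $k\codim J<|\Omega_{j-1}||\Omega_j|$ for $1\le j\le k$. Then $J^k\cap A_{0k}\ne0$.
\end{lemma}

\begin{proof}
Passing to large finite subsets, we may assume that all $\Omega_j$ are finite. Choose real numbers $\eta(u)$ that are linearly independent over $\mathbb Q$, and give $e_{uv}$ the height $\eta(u)-\eta(v)$. The leading unit of a nonzero element is the unit of greatest height occurring in it.

The elements of $J\cap A_{j-1,j}$ have $\dim(J\cap A_{j-1,j})$ different leading units. So the proportion of units of $A_{j-1,j}$ that are not leading is less than $1/k$. By the union bound, there are $u_j\in\Omega_j$ such that each $e_{u_{j-1}u_j}$ is the leading unit of some $x_j\in J\cap A_{j-1,j}$. All paths of units from $u_0$ to $u_k$ have the same total height. Hence only the leading units contribute to the coefficient of $e_{u_0u_k}$ in $x_1\cdots x_k$, and this coefficient is nonzero.
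\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(a) Let $d=1$ and $k=2n-2$. The even indices form one class of colour $0$, and their sets $\Omega_j$ have one element. The odd indices form singleton classes of colours $1,\dots,n-1$, and their sets are infinite. Then $m$ is finite, and Lemma~\ref{l-path} gives $J^{2n-2}\ne0$ for every $J$ of finite codimension.

Let $d\ge2$. Put $a=d-1$, $b=(n-1)d-1$ and $k=2a+1+2b=2nd-3$. Take the class $\{0,2,\dots,2a\}$ of colour $0$ and the class $\{2a+1,2a+3,\dots,k\}$ of colour $1$, with one-element sets $\Omega_j$. All other indices form singleton classes and have infinite sets. The first $a$ of these get colour $1$. Among the remaining $b$, we use colour $0$ for $d-1$ of them and each of the colours $2,\dots,n-1$ for $d$ of them.

Enlarge $A$ inside $A[\xi]$ by replacing $A_{ij}$ with $A_{ij}[\xi]$ whenever $i\le2a<j$, and enlarge $I$ accordingly. No such pair lies in one class, so $m$ remains finite. Let $J$ have finite codimension. By Lemma~\ref{l-path}, $J^{2a}$ and $J^{2b}$ contain the one-dimensional spaces $A_{0,2a}$ and $A_{2a+1,k}$ respectively. Also $J$ contains a nonzero element of $A_{2a,2a+1}[\xi]$. Hence $J^k\ne0$.

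(b) Put $N=nd$ and $k=2N-2$. For a positive integer $z$ let
$$|\Omega_{2s}|=z^{N-s}\quad(0\le s<N),\qquad|\Omega_{2s-1}|=z^{N+s}\quad(1\le s<N).$$
Take the classes
$$K_0=\{0,2\},\qquad K_s=\{2s-1,2s+2\}\quad(1\le s\le N-2),\qquad K_{N-1}=\{2N-3\},$$
and give $K_s$ the colour $s\bmod n$. Each colour is used $d$ times. Only classes with consecutive numbers span overlapping intervals, so both requirements hold. We have $m=(N-1)z^{2N-1}$, whereas $|\Omega_{j-1}||\Omega_j|\ge z^{2N}$ for all $j$. By Lemma~\ref{l-path}, the equality $J^{2N-2}=0$ forces
$$\codim J\ge\frac{z^{2N}}{2N-2}=\frac1{2N-2}\Bigl(\frac m{N-1}\Bigr)^{1+1/(2N-1)}.$$
Since $z$ is arbitrary, this proves (b).
\end{proof}

\end{document}
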